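# The Voronoï cell perimeter in large bi-pointed maps: a short derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a planar quadrangulation with $N$ faces, two vertices at distance $2s$ define two Voronoï cells, separated by a frontier of length $L$. Guitter found the law of $L/N^{1/2}$ when $s$ is of order $N^{1/4}$, and the law of $L/s^2$ when first $N$ and then $s$ become large. We give a short and complete proof of both laws and of the explicit scaling function behind them. The labels along the frontier form a random walk bridge, which leads to a single linear differential equation. All the remaining computations can be done by hand.

## 1. Introduction

Distances in a random planar map can be probed by marking a few vertices and assigning every other vertex to the nearest mark. This cuts the map into *Voronoï cells*. Chapuy [4] conjectured that their volumes form a uniform partition of the total volume. Guitter computed the volume law for two cells [6], and then for an infinite map with its two marks at a prescribed distance [7]. In [8] he turned to the *perimeter* $L$ of the cells in quadrangulations with $N$ faces and two marks at distance $2s$. He obtained an explicit scaling function $\mathcal F(S,a,\lambda)$ and deduced from it the Laplace transform of

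1. $L/N^{1/2}$ in the *scaling limit*, where $N\to\infty$ and $s/N^{1/4}\to S>0$;
2. $L/s^2$ in the *local limit*, where $N\to\infty$ and then $s\to\infty$.

The derivation in [8] starts from a non-linear recursion for labelled chains. A formal expansion turns it into a non-linear partial differential equation, from which two ordinary ones are extracted. The second is integrated by exhibiting a primitive that contains a two-variable polynomial of degree 11 in one of the variables. The local limit then needs seven more differential equations, to expand a hypergeometric function. The existence of the expansions and the exchanges of limits are assumed.

Here we prove the formula for $\mathcal F$ (equations (19)–(20)) and the two laws (equations (22)–(23) and (27)) without chains or non-linear equations. Given the labels on the frontier, the two cells have the same weight, so the generating function is the mean of a square over a random walk bridge. Its limit follows from the invariance principle and one elementary bound, and is evaluated by the Feynman–Kac formula. A telescoping sum replaces the large primitive, and two elementary integrals replace the hypergeometric expansion.

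From the theory of maps we use only Miermont's bijection [13] and the two-point function [2, 3]. No result of [8] is used, although the equation $V''=uV$, the first expression in (15) and the contour in (22) already appear there. The closest work in method is that of Mourichoux [14], who also cuts a two-face map into a bridge and a forest. He describes the labels on the frontier in the free Brownian sphere by a weighted excursion, and his weight is the case $a=\lambda=0$ of the integrand in (12). Green functions for the same kind of potential are used by Sun [15] for Voronoï volumes. The identities (13) are of a standard type for loop measures [10, 12].

Section 2 expresses the generating function (Section 2.1) and its scaling limit (Section 2.2) in terms of bridges. Section 3 computes the scaling function. Sections 4 and 5 treat the scaling and local limits, each giving first the passage to the limit and then the explicit law. Section 6 concludes, and Appendix A proves the bound used throughout.

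## 2. Bi-pointed maps and random walk bridges

### 2.1. Generating functions

Miermont's bijection [13], with two sources and no delay, encodes the planar quadrangulations with $N$ faces and two distinguished vertices at distance $2s$. The code is a planar map with $N$ edges, two distinguished faces and integer vertex labels, such that:

- labels vary by at most $1$ along each edge;
- the smallest label around each face is $1$;
- the smallest label on the cycle separating the faces is $s$.

The two faces are the Voronoï cells, and the perimeter $L$ is the length of the cycle. Let $F_s(g,z)$ count these maps with weight $g^Nz^L$ and the usual inverse symmetry factor. Expectations at fixed $N$ and $s$ are given by
$$E_{N,s}(z^L)=\frac{[g^N]F_s(g,z)}{[g^N]F_s(g,1)} .$$

Let $R_k(g)$ count planted plane trees with weight $g$ per edge, root label $k$, and positive labels varying by at most $1$ along edges. In particular $R_0=0$. Put
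$$w=\sqrt{1-12g},\qquad R=\frac2{1+w},\qquad \tau=\sqrt{\frac{3w}{2+w}},\qquad x=\frac{1-\tau}{1+\tau}.$$
Here $R$ counts the same trees without the positivity constraint, and $x+1+1/x=1/(gR^2)$. The known formulas that we need (see [2] and [3, Section 1.2]) are
$$R_k=R\,\frac{(1-x^k)(1-x^{k+3})}{(1-x^{k+1})(1-x^{k+2})},\tag{1}$$
$$F_s(g,1)=\log\frac{R_{2s}}{R_{2s-1}} .\tag{2}$$

Orient the cycle with the first face on its left. Choose a starting vertex, and compensate for this choice by a factor $1/L$. The labels on the cycle read $s+\gamma_1,\dots,s+\gamma_L$, where $\gamma$ is a bridge with steps $0,\pm1$ from which its minimum has been subtracted. There are $3^Lr_L$ such sequences, where $r_L$ is the probability that the walk with uniform steps is at its starting point at time $L$. The local limit theorem gives $r_L\sim\sqrt{3/(4\pi L)}$. We write $\mathbf E_L$ for the uniform average over $\gamma$.

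Each vertex of the cycle carries one tree in each face. The trees of one face must have smallest label exactly $1$, so they contribute $\prod_iR_{s+\gamma_i}-\prod_iR_{s-1+\gamma_i}$. Therefore
$$F_s(g,z)=\sum_{L\ge1}\frac{r_L}{L}\,(12gz)^L\,\mathbf E_L\big[D_s^2\big],\qquad D_s=U_s-U_{s-1},\qquad U_s=\prod_{i=1}^L\frac{R_{s+\gamma_i}}2 .\tag{3}$$

From (1) we get
$$R-R_k=\frac{R\,x^k(1-x)(1-x^2)}{(1-x^{k+1})(1-x^{k+2})},\qquad R_k-R_{k-1}=\frac{R\,x^{k-1}(1-x)^3(1+x)(1+x^{k+1})}{(1-x^k)(1-x^{k+1})(1-x^{k+2})}.\tag{4}$$
Appendix A deduces that, for all complex $|g|\le1/12$,
$$|D_s|\le c\,L\,s^{-3}\,e^{-s|1-12g|^{1/4}/c}\,\big(1+\sqrt{1-12|g|}\big)^{-L},\tag{5}$$
with an absolute constant $c$. Below, $c$ is a large constant that may change from line to line and depend on the fixed parameters.

### 2.2. Scaling functions

Fix $S>0$ and $a,\lambda\ge0$, with $a$ and $\lambda$ not both zero. Let $\epsilon\to0$, with real $g\le1/12$ and $z\le1$ such that
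$$\epsilon s\to S,\qquad \epsilon^{-4}(1-12g)\to a^4/36,\qquad \epsilon^{-2}(1-z)\to\lambda .\tag{6}$$
Set $b=a/2$, $\kappa=\sqrt{a^2+3\lambda}$ and, for $y>0$,
$$C(y)=b\coth by,\qquad p=-C'=C^2-b^2=\frac{b^2}{\sinh^2by},\qquad u=\kappa^2+12p .\tag{7}$$
For $a=0$ this means $C=1/y$. Since $x=1-a\epsilon+o(\epsilon)$, equation (4) gives
$$1-\frac{R_k}2\sim\frac{\epsilon^2}6\big(a^2+12p(\epsilon k)\big),\qquad \frac{R_k-R_{k-1}}2\sim-\frac{\epsilon^3}6\,u'(\epsilon k),\tag{8}$$
uniformly for $\epsilon k$ in compact subsets of $(0,\infty)$.

Under $\mathbb E_t$, let $B$ be the bridge of duration $t$ of a Brownian motion with variance $2$ per unit time. Define
$$\nu[\,\cdot\,]=\int_0^\infty\frac{dt}{t\sqrt{4\pi t}}\;\mathbb E_t[\,\cdot\,],\qquad I_f=I_f(S)=\int_0^tf(S+B_v-\min B)\,dv .\tag{9}$$

Give each step of $\gamma$ the duration $\epsilon^2/3$. The invariance principle for bridges [11] says that, if $L\epsilon^2/3\to t>0$, then $\epsilon\gamma$ converges in law to $B-\min B$ for the uniform norm. We use it through the rule
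$$\frac1\epsilon\sum_{L\ge1}\frac{r_L}L\,\mathbf E_L[\Gamma_\epsilon]\longrightarrow\nu[\Gamma].\tag{10}$$
This holds for functionals $\Gamma_\epsilon$ of $\gamma$ under two conditions:

- **(a)** $\Gamma_\epsilon$ converges in law to $\Gamma$ whenever $L\epsilon^2/3\to t>0$;
- **(b)** $\mathbf E_L[\Gamma_\epsilon^2]^{1/2}\le c\,t^2e^{-t/c}$ for all $L$, where $t=L\epsilon^2/3$.

Indeed, (a) and (b) give convergence of the expectations. Moreover $r_L/(\epsilon L)\sim(\epsilon^2/3)/(t\sqrt{4\pi t})$, so the left side of (10) is a Riemann sum, dominated by that of $c\,t^{1/2}e^{-t/c}$.

Taking logarithms of the products in (3) and using (8), we find the joint convergences
$$(12gz)^LU_s^2\to e^{-I_u},\qquad \frac{D_s}{\epsilon\,U_s}\to-\frac12I_{u'} .\tag{11}$$
Thus $\Gamma_\epsilon=(12gz)^L(D_s/\epsilon)^2$ satisfies (a), and it satisfies (b) by (5). The scaling function therefore exists:
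$$\mathcal F(S,a,\lambda):=\lim_{\epsilon\to0}\epsilon^{-3}F_s(g,z)=\frac14\,\nu\big[I_{u'}^2\,e^{-I_u}\big].\tag{12}$$

## 3. Computation of the scaling function

### 3.1. Reduction to a linear equation

Let $V$ be a positive solution of $V''=uV$ on $(0,\infty)$ that decays like $e^{-\kappa y}$. We exhibit one in Section 3.2. Put $m=V'/V$. For a continuous function $f$ with at most polynomial growth at infinity, define a new function $\langle f\rangle$ by
$$\langle f\rangle(S)=\frac1{V(S)^2}\int_S^\infty f(y)\,V(y)^2\,dy .$$
We claim that
$$\nu\big[I_f\,e^{-I_u}\big]=\langle f\rangle,\qquad \nu\big[I_fI_h\,e^{-I_u}\big]=2\,\big\langle\langle f\rangle\langle h\rangle\big\rangle .\tag{13}$$

By linearity and monotone convergence, it suffices to treat $f,h\ge0$ with compact support. The Green function of $-\partial_y^2+u$ on $(S,\infty)$, vanishing at $S$ and at infinity, is
$$G_S(y,y')=V(y)V(y')\int_S^{\min(y,y')}\frac{dT}{V(T)^2}.$$

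Evaluate the left sides of (13) at a level $T$ and integrate over $T>S$. The law of $B-\min B$ is invariant under cyclic shifts of time. We may therefore replace $I_f$ by $t\,f(y)$, where $y=T-\min B$, and this cancels the factor $1/t$ in $\nu$. Now take $y$ as the integration variable. The condition $T>S$ says that the path $y+B$ stays above $S$, and $(4\pi t)^{-1/2}$ is the free heat kernel from $y$ to $y$. The Feynman–Kac formula gives
$$\int_S^\infty\nu\big[I_fe^{-I_u}\big]\,dT=\int_S^\infty f(y)\,G_S(y,y)\,dy=\int_S^\infty\langle f\rangle\,dT .$$
Using also the Markov property at the time where $h$ is evaluated,
$$\int_S^\infty\nu\big[I_fI_he^{-I_u}\big]\,dT=\int_S^\infty\!\!\int_S^\infty f(y)h(y')\,G_S(y,y')^2\,dy\,dy'=2\int_S^\infty\big\langle\langle f\rangle\langle h\rangle\big\rangle\,dT .$$
In each line the last equality is Fubini's theorem. Differentiating in $S$ proves (13).

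Since $(\phi V^2)'=(\phi'+2m\phi)V^2$, we have
$$\langle\phi'+2m\phi\rangle=-\phi\tag{14}$$
whenever $\phi$ and $\phi'$ grow at most polynomially. Differentiating $u=m'+m^2$ gives $u'=m''+2mm'$ and $u''=m'''+2mm''+2m'^2$. Hence $\langle u'\rangle=-m'$ and $\langle u''\rangle=-m''+2\langle m'^2\rangle$. By (12) and (13),
$$\mathcal F=\frac12\langle m'^2\rangle=\frac14\big(m''+\langle u''\rangle\big).\tag{15}$$

### 3.2. Solution of $V''=uV$

The potential $u$ is of Pöschl–Teller type, and we use the classical factorization method [9]. Put $d_j=\kappa^2-j^2b^2$, $V_0=e^{-\kappa y}$ and $V_j=jCV_{j-1}-V_{j-1}'$. Suppose that $V_{j-1}''=(\kappa^2+j(j-1)p)V_{j-1}$, which is true for $j=1$. Then
$$V_{j-1}'=jCV_{j-1}-V_j,\qquad V_j'=-jCV_j-d_jV_{j-1},\tag{16}$$
and one more derivative gives $V_j''=(\kappa^2+j(j+1)p)V_j$. So $V=V_3$ solves $V''=uV$.

By (16), $V_{j+1}=(2j+1)CV_j+d_jV_{j-1}$. Thus $V_j=e^{-\kappa y}P_j$, with
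$$P_0=1,\qquad P_1=C+\kappa,\qquad P_2=3CP_1+d_1,\qquad P_3=5CP_2+d_2P_1,\qquad m=-3C-d_3\frac{P_2}{P_3}.\tag{17}$$
Since $d_1=3\lambda+3b^2$ and $d_2=3\lambda$, the function $P_3$ is positive and has a positive limit at infinity, as required.

### 3.3. The explicit formula

We use the classical third-order operator $\mathcal Tf=f'''-4uf'-2u'f$, which annihilates $V^2$. For $\phi=(2mf-f')'$ we have
$$\phi'+2m\phi=2(m''+2mm')f+4(m'+m^2)f'-f'''=-\mathcal Tf .$$
So (14) gives
$$\langle\mathcal Tf\rangle=(2mf-f')' .\tag{18}$$

Take $f=C$. From $p'=-2Cp$ and $p''=6p^2+4b^2p$ we get
$$\mathcal TC=-p''+96p^2+(64b^2+12\lambda)p=\tfrac54u''+12\lambda p .$$
Then (15) and (18) give
$$\boxed{\ \mathcal F(S,a,\lambda)=\frac14\,m''+\frac15\,(2mC+p)'-\frac{12\lambda}5\,\langle p\rangle\ }\tag{19}$$
where all functions are evaluated at $S$.

It remains to find $\langle p\rangle$. By (16),
$$(V_j^2-d_jV_{j-1}^2)'=-2jC\,(V_j^2+d_jV_{j-1}^2),\qquad (V_jV_{j-1})'=-(V_j^2+d_jV_{j-1}^2).$$
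Hence $K_j=C(P_j^2-d_jP_{j-1}^2)-2jb^2P_jP_{j-1}$ satisfies
$$\big(e^{-2\kappa y}K_j\big)'=-p\,\big((2j+1)V_j^2+(2j-1)d_jV_{j-1}^2\big).$$
In the combination $K_3-d_3K_2+d_2d_3K_1$, the right sides telescope to $-p\,(7V^2+d_1d_2d_3\,e^{-2\kappa y})$. Integrating from $S$ to infinity, we obtain
$$\boxed{\ \langle p\rangle=\frac{K_3-d_3K_2+d_2d_3K_1-d_1d_2d_3\,J}{7P_3^2},\qquad J=\int_0^\infty p(S+y)\,e^{-2\kappa y}\,dy .\ }\tag{20}$$

For $a>0$, expanding $p$ in powers of $\sigma=e^{-aS}$ gives
$$J=a\sum_{n\ge1}\frac{n\,\sigma^n}{n+2A},\qquad A=\frac{\kappa}{a}.$$
Up to rational terms and factors this is ${}_2F_1(1,2A+2,2A+3,\sigma)$. The rest of $\mathcal F/a^3$ is rational in $\sigma$ and $A$.

Equations (19)–(20) are the scaling function of [8], and no expansion is needed to see this. The function $H=3\mathcal F$ is specified there as the solution, vanishing at infinity, of $4YH+Y'^2+6H'=0$ with $Y=3m$. By (14), that solution is $\frac32\langle m'^2\rangle$, in agreement with (15).

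## 4. Large maps in the scaling limit

### 4.1. Fixing the volume

Fix $\lambda\ge0$ and let $s/N^{1/4}\to S>0$. For $\operatorname{Re}\xi>0$, put $g=e^{-\xi/N}/12$ and
$$f_N(\xi)=N^{3/4}F_s\big(g,e^{-\lambda/\sqrt N}\big).$$
For $\operatorname{Re}\xi\ge\xi_0>0$ and $N$ large, (3) and (5) give
$$|f_N(\xi)|\le c\,e^{-s|1-12g|^{1/4}/c}\;N^{-3/4}\sum_{L\ge1}L^{1/2}e^{-(\lambda+\sqrt{\xi_0})L/\sqrt N}\le c\,e^{-s|1-12g|^{1/4}/c}.$$

For real $\xi$, equation (12) with $\epsilon=N^{-1/4}$ shows that $f_N(\xi)\to\mathcal F(S,(36\xi)^{1/4},\lambda)$. By Vitali's theorem, $f_N$ converges on the whole half-plane to the analytic continuation of this function.

On the segment $\operatorname{Re}\xi=1$, $|\operatorname{Im}\xi|\le\pi N$, we have $|1-12g|\ge|\xi|/(cN)$, and so $|f_N(\xi)|\le c\,e^{-|\xi|^{1/4}/c}$. Cauchy's formula and dominated convergence now give
$$\frac{4\sqrt\pi\,N^{7/4}}{12^N}\,[g^N]F_s\big(g,e^{-\lambda/\sqrt N}\big)=\frac2{\mathrm i\sqrt\pi}\int_{1-\mathrm i\pi N}^{1+\mathrm i\pi N}e^\xi f_N\,d\xi\ \longrightarrow\ \rho(S,\lambda):=\frac2{\mathrm i\sqrt\pi}\int_{1-\mathrm i\infty}^{1+\mathrm i\infty}e^\xi\,\mathcal F\,d\xi .\tag{21}$$
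The bound on the segment also holds for $\lambda=-1/2$, so the left side of (21) stays bounded for that value.

### 4.2. Explicit expressions

To fold the contour onto the negative axis, we must check that (19) has no pole for $|\arg a|\le\pi/4$. By conjugation symmetry, suppose that $b^2$ lies in the closed first quadrant. Then so do $\kappa$, $d_1$ and
$$C-\frac1y=\sum_{n\ge1}\frac{2y}{y^2+\pi^2n^2/b^2}.$$
A quotient of two numbers in this quadrant has non-negative real part. So (17) gives, in turn,
$$\operatorname{Re}P_1\ge\frac1y,\qquad \operatorname{Re}\frac{P_2}{P_1}=\operatorname{Re}\Big(3C+\frac{d_1}{P_1}\Big)\ge\frac3y,\qquad \operatorname{Re}\frac{P_3}{P_2}=\operatorname{Re}\Big(5C+3\lambda\frac{P_1}{P_2}\Big)\ge\frac5y .$$
Thus $|P_3|\ge15/y^3$.

We also have $|p(y)|\le|b|^2/\sinh^2(|b|y/\sqrt2)\le c\,y^{-2}e^{-|b|y}$. Since $d/dy=-p\,d/dC$, the first two terms of (19) contain a factor $p$. So does the integrand of
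$$\langle p\rangle=P_3(S)^{-2}\int_S^\infty p\,P_3^2\,e^{-2\kappa(y-S)}\,dy .$$
All other factors grow at most polynomially in $|a|$, uniformly in $y\ge S$. Hence $\mathcal F$ is analytic in the open sector, continuous up to its two boundary rays, and bounded by $c\,e^{-|a|/c}$.

We may therefore move the contour in (21) to $\xi=v^2e^{\mp\mathrm i\pi}$, $v>0$, which gives
$$\rho(S,\lambda)=\frac2{\mathrm i\sqrt\pi}\int_0^\infty2v\,e^{-v^2}\Big\{\mathcal F\big(S,(1-\mathrm i)\sqrt{3v},\lambda\big)-\mathcal F\big(S,(1+\mathrm i)\sqrt{3v},\lambda\big)\Big\}\,dv .\tag{22}$$

Finally we check that $\rho(S,0)>0$. By (2) and (8), $\mathcal F(S,a,0)=-\frac d{dS}\,[p(2S)]$. Euler's product for $\sinh$ gives
$$p(2S)=\frac{\mathbb E\big[e^{-a^2S^2\Theta}\big]}{4S^2},\qquad \Theta=\sum_{n\ge1}\frac{\Theta_n}{\pi^2n^2},$$
where the $\Theta_n$ are independent Gamma variables of shape $2$. (This law is studied in [1].) Insert this in (22) and use $\int_0^\infty ve^{-v^2}\sin(\alpha v)\,dv=\frac{\sqrt\pi}4\alpha e^{-\alpha^2/4}$. The result is
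$$\rho(S,0)=-3\,\frac d{dS}\,\mathbb E\big[\Theta\,e^{-9S^4\Theta^2}\big]=108\,S^3\,\mathbb E\big[\Theta^3e^{-9S^4\Theta^2}\big]>0 .$$

Dividing (21) by its value at $\lambda=0$ proves the first law: for all $S>0$ and $\lambda\ge0$,
$$\boxed{\ E_{N,s}\big(e^{-\lambda L/N^{1/2}}\big)\longrightarrow\frac{\rho(S,\lambda)}{\rho(S,0)}\qquad\text{as }N\to\infty,\quad s/N^{1/4}\to S .\ }\tag{23}$$
By the last remark of Section 4.1, $E_{N,s}(e^{L/(2\sqrt N)})$ is bounded. So $L/N^{1/2}$ converges in law, together with all its moments.

## 5. Infinite maps: the local limit

### 5.1. Passing to the limit

We first let $N\to\infty$ at fixed $s\ge2$. Write $x=e^{-2\beta}$. Then $\tanh\beta=\tau$, so $\beta^2=\frac32w+O(w^2)$ is analytic in $w$. Write also $\log(\sinh y/y)=\sum_{n\ge1}c_ny^{2n}$, where $c_1=1/6$ and $c_3=1/2835$. By (1),
$$\log R_k=\log\frac{2k(k+3)}{(k+1)(k+2)}-\log(1+w)+\sum_{n\ge1}c_n\beta^{2n}\Big(k^{2n}+(k+3)^{2n}-(k+1)^{2n}-(k+2)^{2n}\Big).$$
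The last bracket is a polynomial in $k$ with leading term $4n(2n-1)k^{2n-2}$. Hence the coefficient of $w$ is $-1+\frac16\cdot\frac32\cdot4=0$. The coefficient $\chi_k=[w^3]\log R_k$ is a polynomial with leading term $\frac1{2835}\cdot\frac{27}8\cdot60\,k^4=k^4/14$.

The fraction in (1) is invariant under $\tau\to-\tau$, so $R_k$ is a rational function of $w$. On $|g|\le1/12$ we have $|R_k-1|\le R_k(1/12)-1<1$. So $R_k$ and $\log R_k$ are analytic in a larger disc slit along $g\ge1/12$.

The transfer theorem [5] states that a function $H$ analytic in such a domain, with $H=H_0+H_2w^2+H_3w^3+O(w^4)$, satisfies
$$[g^N]H=\frac3{4\sqrt\pi}\,\frac{12^N}{N^{5/2}}\,\big(H_3+o(1)\big).$$
Apply it to (2), and to each single term of (3), which is a polynomial in $g$ and finitely many $R_k$. Take $s$ large enough that $\chi_{2s}-\chi_{2s-1}\sim16s^3/7$ is positive. The probability of each value of $L$ then converges as $N\to\infty$. Probabilities are at most $1$, so we may sum against $z^L$ for any $0<z<1$. Thus, for $\omega>0$,
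$$\Phi_s(\omega):=\lim_{N\to\infty}E_{N,s}\big(e^{-\omega L/s^2}\big)=\frac1{\chi_{2s}-\chi_{2s-1}}\sum_{L\ge1}\frac{r_L}L\,e^{-\omega L/s^2}\,\mathbf E_L\big[[w^3]D_s^2\big].\tag{24}$$
Put $\Sigma_s=\sum_i\chi_{s+\gamma_i}$. Since there are no terms linear in $w$,
$$[w^3]D_s^2=2D_s^2\,\Sigma_s+2D_sU_{s-1}\,(\Sigma_s-\Sigma_{s-1}),$$
with the right side evaluated at $g=1/12$.

Now let $s\to\infty$, and choose
$$S=\sqrt{3\omega},\qquad \epsilon=S/s,\qquad h(y)=y^4 .$$
This is the regime (6) with $a=0$ and $\lambda=1/3$, so that $u=1+12/y^2$. Jointly with (11), we have
$$\epsilon^6\Sigma_s\to\tfrac3{14}I_h,\qquad \epsilon^5(\Sigma_s-\Sigma_{s-1})\to\tfrac3{14}I_{h'} .$$
Hence condition (a) holds for
$$\Gamma_\epsilon=\epsilon^4e^{-\omega L/s^2}\,[w^3]D_s^2\ \longrightarrow\ \frac3{28}\big(I_hI_{u'}^2-2I_{h'}I_{u'}\big)e^{-I_u}.$$

For (b), the bound (5) gives $|\Gamma_\epsilon|\le c\,(t^2+t^3)\,e^{-t}\,(1+\epsilon\max\gamma)^4$. By reflection, a bridge reaches height $j$ with probability $\mathbb P(W_L=2j)/r_L$, where $W$ is the unconditioned walk. So
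$$\mathbf E_L\big[(\max\gamma)^8\big]\le c\sqrt L\;\mathbb E|W_L|^7\le cL^4,$$
and (b) follows. Applying (10) to (24), we obtain
$$\Phi(\omega):=\lim_{s\to\infty}\Phi_s(\omega)=\frac3{64S^3}\;\nu\Big[\big(I_hI_{u'}^2-2I_{h'}I_{u'}\big)e^{-I_u}\Big].\tag{25}$$

### 5.2. Explicit expressions

Differentiate $\langle h\rangle=\nu[I_he^{-I_u}]$ twice in $S$. This may be done under $\nu$, because $e^{-I_u}\le e^{-t}$ and each $I_f$ that occurs is at most $c\,t\,(1+\max|B|)^4$. We get
$$\langle h\rangle''=\nu\Big[\big(I_{h''}-2I_{h'}I_{u'}+I_hI_{u'}^2-I_hI_{u''}\big)e^{-I_u}\Big].$$
By (13), the $\nu$-integral in (25) therefore equals
$$\langle h\rangle''-\langle h''\rangle+2\big\langle\langle h\rangle\langle u''\rangle\big\rangle .$$

For $b=0$ and $\kappa=1$, equation (17) reads
$$V=\frac{e^{-y}\,\varpi}{y^3},\qquad \varpi=y^3+6y^2+15y+15,\qquad m=-\frac{y^4+6y^3+21y^2+45y+45}{y\,\varpi}.$$
Moreover $\mathcal Ty^n=(n-1)(n-8)(n+6)y^{n-3}-4ny^{n-1}$. So $f=2y^5-22y^3+495y$ satisfies $\mathcal Tf=-40h$, and
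$$2mf-f'=-40\,Q-3465,\qquad Q=\frac{y^6(2y^2+17y+50)}{20\,\varpi}.$$
By (18), $\langle h\rangle=Q'$. Fubini's theorem gives $\langle Q'\langle u''\rangle\rangle=\langle Qu''\rangle-Q\langle u''\rangle$. Since $u''=72y^{-4}$, we arrive at
$$\Phi(\omega)=\frac3{64S^3}\Big(Q'''+\big\langle144\,y^{-4}Q-12y^2\big\rangle-144\,Q\,\big\langle y^{-4}\big\rangle\Big).\tag{26}$$

In both brackets the integrand is $e^{-2y}$ times a Laurent polynomial. These polynomials are, respectively,
$$\tfrac35\,y^{-4}\big(4500+3060y-1080y^2-2016y^3-972y^4-216y^5-20y^6\big),$$
$$y^{-10}\big(225+450y+405y^2+210y^3+66y^4+12y^5+y^6\big).$$
Put $\mathcal E=e^{2S}\int_S^\infty e^{-2y}\,dy/y=e^{2S}E_1(2S)$. Integrating by parts, we find that the brackets equal $3S^3M_1/(5\varpi^2)$ and $M_2/(315S^3\varpi^2)$, where
$$M_1=1500+30S-1140S^2-545S^3-118S^4-10S^5+264S^3\mathcal E,$$
$$M_2=7875+15750S+13725S^2+6450S^3+1578S^4+156S^5+S^6-S^7+2S^8-4S^9\mathcal E .$$
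This proves the second law: for all $\omega>0$, with $S=\sqrt{3\omega}$,
$$\boxed{\ \lim_{s\to\infty}\lim_{N\to\infty}E_{N,s}\big(e^{-\omega L/s^2}\big)=\frac3{64}\left(\frac{Q'''(S)}{S^3}+\frac{3M_1}{5\,\varpi(S)^2}-\frac{4(2S^2+17S+50)\,M_2}{175\,\varpi(S)^3}\right).\ }\tag{27}$$
As $\omega\to0$, the right side tends to $\frac3{64}\big(20+4-\frac83\big)=1$. It is therefore the Laplace transform of a probability law.

To compare with [8], set $S=3q$, so that $\varpi=3\Pi$ with $\Pi=5+15q+18q^2+9q^3$. Collecting terms turns (27) into
$$\frac1{22400\,\Pi^3}\left(\frac{\Lambda(q)}{\Pi}+6\,(6q)^3\,\Omega(q)\,e^{6q}E_1(6q)\right),$$
where $\Lambda$ and $\Omega$ are exactly the polynomials of degrees 13 and 8 listed in [8, Section 5.2].

## 6. Conclusion

The scaling function and both perimeter laws follow from the sum (3) and the identities (13). The tail estimates and plots of [8] are read off from these formulas, and we have not repeated them. We have also left aside rates of convergence, and the extension to other families of maps that is expected in [8].

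The computation explains why the scaling function has a closed form. The operator $\mathcal T$ reduces $\langle u''\rangle$ to $\langle p\rangle$, and the three steps of the ladder (16) reduce $\langle p\rangle$ to the single integral $J$. This also accounts for the denominator $35=5\cdot7$ in the formula of [8], and for the factorized coefficient of its hypergeometric term, which comes from $\lambda\,d_1d_2d_3$.

## Appendix A. Proof of the bound (5)

Write $D_s$ as a telescoping sum of $L$ terms by changing one factor at a time. Each term is a difference $(R_k-R_{k-1})/2$ with $k\ge s$, multiplied by $L-1$ factors of the form $R_j/2$. Comparing coefficients gives
$$\frac{|R_j(g)|}2\le \frac{R(|g|)}2=\frac1{1+\sqrt{1-12|g|}} .$$
With $\delta=|1-12g|^{1/4}$, it is thus enough to prove that
$$|R_k-R_{k-1}|\le c\,k^{-3}e^{-k\delta/c}\qquad(k\ge1).$$

By continuity we may assume $g\ne1/12$. Since $\operatorname{Re}(1-12g)\ge0$, we have $|\arg w|\le\pi/4$, and also $|w|=\delta^2\le\sqrt2$. It follows that $|\arg\tau|\le\pi/8$ and $\delta/c\le|\tau|\le c\,\delta$. Therefore
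$$|1-x|=\frac{2|\tau|}{|1+\tau|}\le c\,\delta,\qquad 1-|x|^2=\frac{4\operatorname{Re}\tau}{|1+\tau|^2}\ge\frac\delta c ,$$
and in particular $|x|\le e^{-\delta/c}$. Insert these bounds in (4) and use $1/(1-e^{-y})\le1+1/y$:
$$|R_k-R_{k-1}|\le\frac{c\,\delta^3e^{-k\delta/c}}{(1-e^{-k\delta/c})^3}\le c\,k^{-3}(1+k\delta)^3e^{-k\delta/c}.$$
Enlarging $c$ absorbs the factor $(1+k\delta)^3$, which proves (5).
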